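# An optimal recovery bound in the data processing inequality for von Neumann algebras, and the case of positive maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hollands proved, for 2-positive maps between von Neumann algebras, that the loss of relative entropy dominates the measured relative entropy between a state and the average of its rotated Petz recoveries. We replace this remainder by a larger one, obtained by interpolating the whole family of recovered states. For matrices it is the Umegaki relative entropy with respect to a geometric mean of that family. The new bound holds for Schwarz maps and arbitrary reference states. It is an equality for inclusions of matrix algebras, and for general inclusions under a majorization condition. For maps that are only positive, we prove Hollands' inequality up to an additive $\ln 2$, together with a dimension-free stability estimate. An explicit example shows that the exact inequality, and even the weaker fidelity bound, can fail for every positive recovery map.

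## 1 Introduction

Let $T:\mathcal B\to\mathcal A$ be a normal, unital, positive map between von Neumann algebras, and let $\rho,\sigma$ be normal states on $\mathcal A$. The data processing inequality (DPI) [Uh, MR, Je] says that the loss
$$\mathcal L=S(\rho|\sigma)-S(\rho\circ T|\sigma\circ T)$$
is non-negative. For 2-positive $T$, Petz [Pe] showed that $\mathcal L=0$ exactly when $\rho$ can be recovered from $\rho\circ T$ by a map built from $\sigma$ and $T$.

Quantitative versions began with Fawzi and Renner [FR] and Wilde [Wi]. They involve the rotated Petz maps $\alpha^t$, the recovered states $\tau_t=\rho\circ T\circ\alpha^t$, and the probability density $\beta_0(t)=\pi/(\cosh 2\pi t+1)$. With $F$ the fidelity, the two principal bounds are
$$\mathcal L\ge-\int dt\,\beta_0(t)\ln F(\rho,\tau_t)^2,\tag{1}$$
$$\mathcal L\ge S_{\rm meas}\Big(\rho\,\Big|\int dt\,\beta_0(t)\,\tau_t\Big).\tag{2}$$
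The first is due to Junge et al. [JRSWW] for type I algebras and to [FHSW, FH] in general; see also [JL]. The second is due to Sutter, Berta and Tomamichel [SBT] for matrices. Its extension to 2-positive maps between von Neumann algebras, with $\sigma$ faithful, is the main theorem of Hollands [Ho].

One cannot replace $S_{\rm meas}$ by $S$ in (2) [FF]. For the conditional mutual information, Rubboli, Arqand and Wilde [RAW] recently raised the integrand of (1) to Keyl's rate function $D^\star$, obtaining a bound that is not comparable with (2). Yang [Ya] expressed the gap in (2), for matrices, through boundary integrals that involve the channel itself and not only the recovered states.

Our first result (Theorem 1) is a bound that contains (1), (2) and the bound of [RAW]. We define a relative entropy $S(\rho|\tau_\bullet)$ between a state and a family of states, and prove for every Schwarz map that
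$$\mathcal L\ge S(\rho|\tau_\bullet).\tag{3}$$
For matrices, $S(\rho|\tau_\bullet)=S(\rho|\mathsf G)$, where $\mathsf G$ is a geometric mean of the $\tau_t$. Thus the full relative entropy is a valid remainder once the arithmetic mean in (2) is replaced by a geometric one. Moreover, (3) is an **equality** whenever $T$ is an inclusion, $\sigma$ is faithful and $\rho\circ T\le c\,\sigma\circ T$ for some $c$. The last condition is automatic in finite dimensions.

We then ask whether positivity of $T$ is enough. Van Luijk and Wilming [LW] extended Petz's equality theorem to positive maps of matrices (see also [JvL]), and suggested that approximate recovery should extend as well. In its sharp universal form it does not. Theorem 3 gives a positive map for which no positive recovery map satisfies (2), or even the fidelity bound. Theorem 2 and Corollary 1 show what remains true on general von Neumann algebras:

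- For every positive map, (2) holds with a symmetrized recovery map, up to an additive $\ln2$.
- For every positive map, a symmetrized form of (1) holds exactly. Consequently, a universal signed combination of two positive maps recovers $\rho$ with error at most $8\sqrt{\mathcal L}$.
- For sums of a 2-positive and a 2-copositive map, (2) holds exactly with a modified recovery map.

We do not know whether some universal *positive* recovery map always has a dimension-free error that tends to zero with $\mathcal L$.

The analytic vectors in our proofs are those of [Wi, JRSWW, FHSW, FH]. We estimate them by scalar pairings, as Yang does for matrices, so no $L_p$-spaces or Trotter formula are needed. The definition of $S(\rho|\tau_\bullet)$ draws on Uhlmann's interpolation approach to relative entropy [Uh] and on complex interpolation of families [CCRSW]. For positive maps we use a two-sided analytic family, as in [MR, Je], and split it by Wiener–Masani factorization and a theorem of Ando.

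Section 2 collects facts from modular theory. Section 3 defines $S(\rho|\tau_\bullet)$, and Section 4 compares it with known quantities. Section 5 proves (3), and Section 6 treats positive maps.

## 2 Modular theory

For $\mathcal A=M_n$, let $\mathcal A$ act by left multiplication on $\mathcal H=M_n$ with the Hilbert–Schmidt product. Identifying functionals with density matrices, one has
$$\xi_\omega=\omega^{1/2},\qquad J\zeta=\zeta^*,\qquad\Delta_{\sigma,\rho}\zeta=\sigma\zeta\rho^{-1},\qquad\varsigma_t(a)=\sigma^{it}a\sigma^{-it}.$$
In a general standard form these are the natural cone representative of $\omega$, the modular conjugation, the relative modular operator and the modular group of $\sigma$. The facts below can be found in [AM, App. C], [Ta, Ch. VIII–IX] and [Hi, App. A].

Write $s(\omega)$ for the support of $\omega$, and $\omega_\zeta(a)=\langle\zeta|a\zeta\rangle$. If $\omega_\zeta\le\omega_\chi$, then $\zeta=y'\chi$ for a contraction $y'\in\mathcal A'=J\mathcal AJ$.

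Fix a state $\rho$ and a faithful state $\sigma$, and put $\xi=\xi_\rho$, $\eta=\xi_\sigma$, $\Delta=\Delta_{\sigma,\rho}$. The support of $\Delta$ is the projection $s'=Js(\rho)J$ onto $\overline{\mathcal A\xi}$, and powers of $\Delta$ are taken on this support. For $a\in\mathcal A$,
$$\Delta^{1/2}a\xi=Js(\rho)a^*\eta,\qquad\Delta^{it}a\Delta^{-it}=\varsigma_t(a)s'.\tag{4}$$
Araki's relative entropy is
$$S(\rho|\sigma)=\lim_{\theta\downarrow0}\theta^{-1}\big(1-\langle\xi|\Delta^\theta\xi\rangle\big).\tag{5}$$
When it is finite, expanding the square gives
$$\|\Delta^\theta\xi-\xi\|^2=o(\theta).\tag{6}$$

The KMS pairing $(a,x)_\sigma=\langle\eta|aJx^*\eta\rangle$ is bilinear, symmetric, $\varsigma$-invariant and non-negative on positive elements. It satisfies $(\,\cdot\,,1)_\sigma=\sigma$ and $(\,\cdot\,,xx^*)_\sigma=\omega_{Jx^*\eta}$. For $w\ge0$ define the functional
$$\sigma_t[w](a)=(\varsigma_{-t}(a),w)_\sigma .$$
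For matrices this is $\sigma^{1/2+it}w\sigma^{1/2-it}$.

Let $\mathbb S=\{0<{\rm Re}\,z<1/2\}$. For a state $\nu$, one has $\nu\le c\sigma$ for some $c$ if and only if the Connes cocycle $u(it)=[D\sigma:D\nu]_{-t}$ extends to a bounded, $\sigma$-weakly continuous function on $\overline{\mathbb S}$ that is holomorphic inside. For matrices, $u(z)=\sigma^{-z}\nu^z$. Put $u_t=u(1/2+it)$ and $m_t=u_tu_t^*$. Then
$$\|u_t\|^2\le c,\qquad m_t=\varsigma_{-t}(m_0),\qquad(\,\cdot\,,m_0)_\sigma=\nu,\qquad u(z)^*\Delta_{\sigma,\nu}^{\bar z}\xi_\nu=\xi_\nu.\tag{7}$$
The last identity holds on the imaginary axis by the definition of the cocycle, and on $\overline{\mathbb S}$ by continuation.

Call a state $\nu$ *regular, with generator $k$*, if it is Araki's perturbed functional $\sigma^k$ for a self-adjoint $k$ that is entire analytic for $\varsigma$. For matrices, $\sigma^k=e^{\ln\sigma+k}$. In this case $u$ solves $u'(z)=\varsigma_{iz}(k)u(z)$, $u(0)=1$. Hence $u$ is entire and unitary on the imaginary axis, $u^{\pm1}$ are bounded on $\overline{\mathbb S}$, and $u'(0)=k$.

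**Lemma 1.** *If $S(\rho|\sigma)<\infty$, there are regular states $\nu_n$ with generators $k_n$ such that $\|\nu_n-\rho\|\to0$ and $\rho(k_n)\to S(\rho|\sigma)$.*

*Proof.* We use the following formulas from [OP, Ch. 12], where $k$ runs over self-adjoint elements and $\mu$ over states:
$$S(\rho|\sigma)=\sup_k\{\rho(k)-\ln\sigma^k(1)\},\qquad\ln\sigma^k(1)=\sup_\mu\{\mu(k)-S(\mu|\sigma)\},$$
and $S(\rho|\sigma^k)=S(\rho|\sigma)-\rho(k)$.

By the second formula, $\ln\sigma^k(1)$ is convex, $\sigma$-weakly lower semicontinuous and $\varsigma$-invariant in $k$. So it does not increase when $k$ is replaced by a Gaussian average of $\varsigma_t(k)$. A narrow Gaussian changes $\rho(k)$ arbitrarily little. The first supremum may therefore be restricted to entire $k$, and by subtracting a constant we may assume $\sigma^k(1)=1$. A maximizing sequence has $S(\rho|\sigma^{k_n})\to0$, and Pinsker's inequality gives norm convergence. ∎

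**Notations and conventions.** Algebras act in standard form on separable Hilbert spaces, and all functionals and maps are normal. Bounded holomorphic vector and operator functions on $\mathbb S$ have strong boundary values almost everywhere, and statements on $\partial\mathbb S$ refer to these. We use
$$S_{\rm meas}(\mu|\nu)=\sup_{h=h^*}\{\mu(h)-\ln\nu(e^h)\},\qquad F(\mu,\nu)=\sup_{y'\in\mathcal A',\,\|y'\|\le1}|\langle\xi_\mu|y'\xi_\nu\rangle|.$$
The fidelity is norm continuous, jointly concave and increasing in each argument, and $|\langle\chi|\zeta\rangle|\le F(\omega_\chi,\omega_\zeta)$. For states, $F(\mu,\nu)^2\le\nu(s(\mu))$ and $\|\mu-\nu\|^2\le4(1-F(\mu,\nu)^2)$.

## 3 Interpolation of a family of states

A *family* $\tau_\bullet$ is a bounded measurable map $t\mapsto\tau_t$ from $\mathbb R$ to the positive functionals on $\mathcal A$.

**Definition 1.** A bounded holomorphic function $\Gamma:\mathbb S\to\mathcal H$ is *admissible* for $\tau_\bullet$ if, for almost all $t$,
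$$\|\Gamma(it)\|\le1,\qquad\omega_{\Gamma(1/2+it)}\le\tau_t .$$
We set
$$d(\Gamma)=\liminf_{\theta\downarrow0}\frac{1-{\rm Re}\langle\xi|\Gamma(\theta)\rangle}{\theta},\qquad S(\rho|\tau_\bullet)=\inf_{\Gamma\ {\rm admissible}}d(\Gamma).$$

This quantity depends only on $\rho$ and the family, and it decreases when the family increases.

We use Hirschman's inequality [Hir] in the following form. If $f$ is bounded and holomorphic on $\mathbb S$ with $|f(it)|\le1$, then
$$\ln|f(\theta)|\le\theta\int dt\,\beta_\theta(t)\ln|f(1/2+it)|^2,\qquad\beta_\theta(t)=\frac{\sin2\pi\theta}{2\theta(\cosh2\pi t+\cos2\pi\theta)}.\tag{8}$$
Note that $\beta_\theta/\beta_0\to1$ uniformly as $\theta\downarrow0$.

**Lemma 2.** *Let $\Phi:\mathbb S\to\mathcal H$ be bounded and holomorphic, with $\|\Phi(it)\|\le1$ and $\Phi(\theta)=\xi+\theta\dot\Phi+o(\theta)$. Then every admissible $\Gamma$ satisfies*
$$d(\Gamma)\ge{\rm Re}\langle\xi|\dot\Phi\rangle-\int dt\,\beta_0(t)\ln\big|\langle\Phi(1/2-it)|\Gamma(1/2+it)\rangle\big|^2 .$$

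*Proof.* The three lines theorem gives $\|\Gamma(\theta)\|\le1+O(\theta)$, so $d(\Gamma)>-\infty$. Assume $d(\Gamma)<\infty$, and let $\theta_n\downarrow0$ realize the lower limit. Then $\|\Gamma(\theta_n)-\xi\|^2=O(\theta_n)$. Hence $f(z)=\langle\Phi(\bar z)|\Gamma(z)\rangle$ satisfies
$${\rm Re}\,f(\theta_n)=1+\theta_n\big({\rm Re}\langle\xi|\dot\Phi\rangle-d(\Gamma)\big)+o(\theta_n).$$
Apply (8), divide by $\theta_n$ and let $n\to\infty$. ∎

**Lemma 3.** *Let $\tau^n_\bullet$ and $\tau_\bullet$ be families of states with $\|\tau_t^n-\tau_t\|\to0$ for each $t$. Then $S(\rho|\tau_\bullet)\le\liminf_nS(\rho|\tau_\bullet^n)$.*

*Proof.* A function admissible for a family of states has norm at most $1$. So $v=1-{\rm Re}\langle\xi|\Gamma\rangle$ is a non-negative harmonic function. The map $z\mapsto\tan\pi z$ takes $\mathbb S$ onto the right half-plane, and the Poisson representation there shows that $v(\theta)/\tan\pi\theta$ is non-increasing. Thus $d(\Gamma)$ is a true limit, and
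$$d(\Gamma)\le D\iff v(\theta)\le(D/\pi)\tan\pi\theta\quad\text{for all }\theta\in(0,1/2).\tag{9}$$

Let $D>\liminf_nS(\rho|\tau^n_\bullet)$. Along a subsequence, choose $\Gamma_n$ admissible for $\tau^n_\bullet$ with $d(\Gamma_n)\le D$. Their boundary values are bounded in $L^2(\partial\mathbb S;\mathcal H)$ for harmonic measure. By weak compactness and Mazur's lemma, suitable convex combinations of $\{\Gamma_m:m\ge n\}$ converge in this space and almost everywhere. By the Poisson formula they converge inside $\mathbb S$ to a bounded holomorphic $\Gamma$ with the limiting boundary values.

Since $\zeta\mapsto\omega_\zeta(a)$ is convex and continuous for $a\ge0$, the function $\Gamma$ is admissible for $\tau_\bullet$. The right-hand condition in (9) also passes to convex combinations and limits. ∎

**Lemma 4.** *Let $S(\rho|\sigma)<\infty$, and let $t\mapsto w_t\in\mathcal A$ be bounded and measurable. Suppose $x:\mathbb S\to\mathcal A$ is bounded and holomorphic, with*
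$$\|x(it)\|\le1,\qquad x(1/2+it)x(1/2+it)^*\le w_t,\qquad x(\theta)=1+\theta l+o(\theta),\quad l=l^*.$$
*Then the family $\tau_t=\sigma_t[w_t]$ satisfies $S(\rho|\tau_\bullet)\le S(\rho|\sigma)-\rho(l)$.*

*Proof.* By (4),
$$\Gamma(z):=\Delta^zx(z)\xi=\Delta^z(1+\Delta^{1/2})^{-1}\big(x(z)\xi+Js(\rho)x(z)^*\eta\big).$$
So $\Gamma$ is bounded and holomorphic, and $\|\Gamma(it)\|\le1$. With $x=x(1/2+it)$ we have $\Gamma(1/2+it)=\Delta^{it}Js(\rho)x^*\eta$. The functional of this vector is $\sigma_t[xs(\rho)x^*]\le\tau_t$, so $\Gamma$ is admissible. Finally, by (5),
$$\langle\xi|\Gamma(\theta)\rangle=\langle\Delta^\theta\xi|x(\theta)\xi\rangle=1-\theta S(\rho|\sigma)+\theta\rho(l)+o(\theta).\qquad∎$$

The next lemma rests on the Wiener–Masani–Devinatz theorem [WM, De, RR]. It states that a measurable operator function $W$ on the circle with $0<\delta\le W\le C$ can be written as $W=oo^*$, where $o$ and $o^{-1}$ are bounded and holomorphic in the disc.

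**Lemma 5.** *Let $t\mapsto w_t\in\mathcal A$ be measurable with $0<\delta\le w_t\le C$. There is a unique $o:\mathbb S\to\mathcal A$, bounded and holomorphic together with its inverse and extending holomorphically across the imaginary axis, such that*
$$o(0)=1,\qquad o(it)\text{ is unitary},\qquad o(1/2+it)o(1/2+it)^*=w_t .$$
*The derivative $o'(0)$ is self-adjoint.*

*Proof.* Apply the factorization theorem on $\mathbb S$, with weight $1$ on the left boundary line and $w_t$ on the right one. The function $(o(-\bar z)^*)^{-1}$ has the same boundary values as $o$ on the imaginary axis. By Morera's theorem it continues $o$ across that axis. Multiplying on the right by $o(0)^*$ gives $o(0)=1$, and unitarity of $o(it)$ makes $o'(0)$ self-adjoint.

For two solutions, $o_1^{-1}o_2$ and its inverse are contractions by the maximum principle. So this function is unitary and holomorphic, hence constant, hence equal to $1$. By uniqueness, $o$ commutes with the unitaries of $\mathcal A'$, and therefore takes values in $\mathcal A$. ∎

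**Definition 2.** The *geometric mean* of $w_\bullet$ is $\mathsf G(w_\bullet)=\exp o'(0)$.

If the $w_t$ commute, the Poisson formula gives $\ln\mathsf G(w_\bullet)=\int dt\,\beta_0(t)\ln w_t$.

## 4 Comparison with other relative entropies

**Proposition 1.** *For every family $\tau_\bullet$,*
$$S(\rho|\tau_\bullet)\ge-\int dt\,\beta_0(t)\ln F(\rho,\tau_t)^2,\tag{10}$$
$$S(\rho|\tau_\bullet)\ge\sup_{(p_i)}\int dt\,\beta_0(t)\sum_i\rho(p_i)\ln\frac{\rho(p_i)}{\tau_t(p_i)}\ge S_{\rm meas}\Big(\rho\,\Big|\int dt\,\beta_0(t)\tau_t\Big),\tag{11}$$
*where $(p_i)$ runs over finite partitions of unity by projections in $\mathcal A$.*

*Proof.* For (10), take $\Phi=\xi$ in Lemma 2.

For (11), fix $\delta>0$. For each $i$ with $\rho(p_i)>0$, let $g_i$ be the scalar function of Lemma 5 for the weight $\rho(p_i)/(\tau_t(p_i)+\delta)$. Take $\Phi(z)=\sum_i\overline{g_i(\bar z)}\,p_i\xi$. Then
$$\big|\langle\Phi(1/2-it)|\Gamma(1/2+it)\rangle\big|^2\le\sum_i|g_i(1/2+it)|^2\,\tau_t(p_i)\le1 .$$
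So Lemma 2 gives $d(\Gamma)\ge\sum_i\rho(p_i)g_i'(0)$. Letting $\delta\downarrow0$ proves the first inequality.

For $h=\sum_ih_ip_i$, the sum in (11) is at least $\rho(h)-\ln\tau_t(e^h)$, by the classical variational formula. Jensen's inequality and the norm density of such $h$ give the second inequality. ∎

**Proposition 2.** *If $\mathcal A=M_n$ and $\tau_t\ge\delta>0$, then*
$$S(\rho|\tau_\bullet)={\rm Tr}\,\rho\big(\ln\rho-\ln\mathsf G(\tau_\bullet)\big).$$

*Proof.* Let $o$ be the function of Lemma 5 for $w_t=\tau_t$. The function $o(z)\rho^{1/2-z}$ is admissible, and its $d$ equals the right side.

Conversely, take $\Phi(z)=(o(\bar z)^*)^{-1}\rho^{1/2+z}$ in Lemma 2. Then $\langle\xi|\dot\Phi\rangle$ equals the right side. For admissible $\Gamma$ and $z=1/2+it$, the inequality $\Gamma\Gamma^*\le oo^*$ shows that $o(z)^{-1}\Gamma(z)$ is a contraction. Hence the pairing ${\rm Tr}\,\rho^{1+it}o(z)^{-1}\Gamma(z)$ has modulus at most $1$. ∎

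**Examples.** 1) In Proposition 2, let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\rho$, and put $\lambda_{n+1}=0$. Let $Q_k$ project onto the first $k$ eigenvectors. Applying (8) to $\det(Q_ko(z)Q_k)$, taken on the range of $Q_k$, gives
$${\rm Tr}\,Q_k\ln\mathsf G\le\int dt\,\beta_0(t)\ln\det(Q_k\tau_tQ_k).$$
Summing with weights $\lambda_k-\lambda_{k+1}$ yields $S(\rho|\tau_\bullet)\ge\int dt\,\beta_0(t)D^\star(\rho|\tau_t)$, which is the remainder of [RAW]. Singular families are covered by passing to $\tau_t+\delta$ and letting $\delta\downarrow0$.

2) Let $\tau_\bullet$ consist of states. Tensor powers of an admissible function are admissible. If $d(\Gamma)<\infty$, the Julia–Carathéodory theorem gives $d(\Gamma^{\otimes n})=n\,d(\Gamma)$. Thus $S(\rho|\tau_\bullet)$ also dominates every many-copy remainder $\frac1nS_{\rm meas}\big(\rho^{\otimes n}\big|\int dt\,\beta_0(t)\tau_t^{\otimes n}\big)$.

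## 5 The optimal improved DPI

### 5.1 Petz maps

Let $T:\mathcal B\to\mathcal A$ be unital and positive. Write $\rho_{\mathcal B}=\rho\circ T$ and $\sigma_{\mathcal B}=\sigma\circ T$, and mark their modular objects by $\mathcal B$.

Suppose first that $\sigma$ and $\sigma_{\mathcal B}$ are faithful. The Petz map $T^+:\mathcal A\to\mathcal B$ is defined by
$$(T^+(a),b)_{\sigma_{\mathcal B}}=(a,T(b))_\sigma .$$
It exists because, for $a\ge0$, the right side is a positive functional of $b$ dominated by $\|a\|\sigma_{\mathcal B}$. It is positive and unital. The same formula defines $T_1^+$ for any positive summand $T_1$ of $T$. The rotated Petz maps are
$$\alpha^t=\varsigma^{\mathcal B}_t\circ T^+\circ\varsigma_{-t}.$$
If $\nu\le c\sigma_{\mathcal B}$, with $m_r\in\mathcal B$ as in (7), then
$$\nu\circ\varsigma_r^{\mathcal B}\circ T^+\circ\varsigma_{-t}=\sigma_t[T(m_r)].\tag{12}$$

In general, let $e=s(\sigma)$ and $f=s(\sigma_{\mathcal B})$. Since $eT(1-f)e=0$, positivity gives $eT(b)e=eT(fbf)e$ for all $b$. So $T_0=eT(\cdot)e$ is a unital map $f\mathcal Bf\to e\mathcal Ae$ with faithful reference states, and it inherits the positivity properties of $T$. We extend its recovery maps by $\alpha(a)=\alpha_0(eae)+\sigma(a)(1-f)$.

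If $S(\rho|\sigma)<\infty$, then $s(\rho)\le e$, and $\mathcal L$ is the same for $T$ and $T_0$. Functions admissible in the standard space $eJeJ\mathcal H$ of $e\mathcal Ae$ remain admissible for $\mathcal A$. It therefore suffices to prove our lower bounds on $\mathcal L$ when $\sigma$ and $\sigma_{\mathcal B}$ are faithful, and we assume this in the proofs.

### 5.2 The main theorem

A *Schwarz map* is a positive map satisfying $T(b)T(b)^*\le T(bb^*)$. Unital 2-positive maps are Schwarz maps.

**Theorem 1.** *Let $T:\mathcal B\to\mathcal A$ be a unital Schwarz map, let $\rho,\sigma$ be states on $\mathcal A$ with $S(\rho|\sigma)<\infty$, and put $\tau_t=\rho\circ T\circ\alpha^t$. Then*
$$S(\rho|\sigma)-S(\rho\circ T|\sigma\circ T)\ge S(\rho|\tau_\bullet).\tag{13}$$
*If $T$ is an inclusion, $\sigma$ is faithful and $\rho\circ T\le c\,\sigma\circ T$ for some $c$, then equality holds, and $S(\rho|\sigma)$ need not be assumed finite.*

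**Remarks.** 1) By Proposition 1, (13) implies both (1) and the main theorem (2) of [Ho].

2) For $\mathcal B=\mathbb C$, the equality says that $S(\rho|\tau_\bullet)=S(\rho|\tau)$ for a constant family with faithful value $\tau$. For non-commuting matrices this is strictly larger than $S_{\rm meas}(\rho|\tau)$ [BFT].

3) For a partial trace and faithful states, $o(z)=\sigma^z\sigma_{\mathcal B}^{-z}\rho_{\mathcal B}^z$. Hence $\mathsf G(\tau_\bullet)=\exp(\ln\sigma-\ln\sigma_{\mathcal B}+\ln\rho_{\mathcal B})$. This operator, familiar from proofs of strong subadditivity, is thus determined by the recovered states alone.

4) The supremum in (11) cannot be moved inside the integral. Embed $M_2$ diagonally in $M_2\oplus M_2$, and take $\sigma=\sigma_0\oplus\sigma_1$ faithful and $\rho=|\psi\rangle\langle\psi|\oplus0$. Choose these so that $\psi$ is not an eigenvector of $\ln\sigma_0-\ln(\sigma_0+\sigma_1)$. The first block of $\tau_t$ has rank one, with range spanned by $\sigma_0^z(\sigma_0+\sigma_1)^{-z}\psi$ at $z=1/2+it$. By analyticity this vector is not parallel to $\psi$ for almost every $t$. For those $t$ we have $S_{\rm meas}(\rho|\tau_t)=\infty$, although $\mathcal L<\infty$.

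**I) Proof for regular states.** Let $\nu$ be a regular state on $\mathcal B$ with generator $k$ and cocycle $u$. Put $x(z)=T(u(z))$. Then $\|x(it)\|\le1$ and $x'(0)=T(k)$, and the Schwarz inequality gives $x(1/2+it)x(1/2+it)^*\le T(m_t)$. By Lemma 4 and (12),
$$S(\rho|\nu\circ\alpha^\bullet)\le S(\rho|\sigma)-\rho_{\mathcal B}(k).$$

**II) Proof in general.** By the DPI, $S(\rho_{\mathcal B}|\sigma_{\mathcal B})<\infty$. Apply part I to the states $\nu_n\to\rho_{\mathcal B}$ of Lemma 1. The right side tends to $\mathcal L$, and Lemma 3 gives (13).

**III) Proof of equality.** Regard $\mathcal B$ as a subalgebra of $\mathcal A$, and let $u$ be the cocycle of $\nu=\rho_{\mathcal B}\le c\sigma_{\mathcal B}$. Then $S(\rho_{\mathcal B}|\sigma_{\mathcal B})\le\ln c$. Let $\Gamma$ be admissible with $d(\Gamma)<\infty$. We must show that $d(\Gamma)\ge\mathcal L$. Replacing $\Gamma$ by $s'\Gamma$, we may assume that it takes values in $s'\mathcal H$.

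We first construct $\Delta^{-z}\Gamma(z)$. By (4) and (12), the vector $\zeta=\Delta^{-it}\Gamma(1/2+it)$ satisfies
$$\omega_\zeta\le(\,\cdot\,,u_tu_t^*)_\sigma=\omega_{Ju_t^*\eta}.$$
Hence $\zeta=Jy_t^*u_t^*\eta$ for a contraction $y_t\in\mathcal A$. Applying $s'$ and using (4) gives
$$\Gamma(1/2+it)=\Delta^{1/2+it}u_ty_t\xi .$$

Let $\Pi_n$ be the spectral projection of $\Delta$ for $[1/n,n]$. The function $K_n(z)=\Delta^{-z}\Pi_n\Gamma(z)$ is bounded and holomorphic, with $\|K_n(it)\|\le1$ and $K_n(1/2+it)=\Pi_nu_ty_t\xi$. The three lines theorem gives $\|K_n(z)\|\le c^{{\rm Re}\,z}$. Since $K_n=\Pi_nK_m$ for $m\ge n$, these functions converge to a bounded holomorphic $K$ with
$$\Delta^\theta K(\theta)=\Gamma(\theta),\qquad\|K(z)\|\le c^{{\rm Re}\,z},\qquad K(1/2+it)=u_ty_t\xi .$$

In particular ${\rm Re}\langle\xi|\Gamma(\theta)\rangle\le c^\theta\langle\xi|\Delta^{2\theta}\xi\rangle^{1/2}$. By (5) this gives $S(\rho|\sigma)\le d(\Gamma)+\ln c<\infty$. Since $d(\Gamma)$ is a true limit, we also have
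$$\|K(\theta)-\Delta^\theta\xi\|^2\le c^{2\theta}+1-2{\rm Re}\langle\xi|\Gamma(\theta)\rangle=O(\theta).$$
With (6), this yields $\|K(\theta)-\xi\|=O(\sqrt\theta)$.

Now let $V$ be the isometry $b\xi_{\mathcal B}\mapsto b\xi$, defined on $\overline{\mathcal B\xi_{\mathcal B}}$, and put
$$f(z)=\langle V\Delta_{\mathcal B}^{\bar z}\xi_{\mathcal B}|K(z)\rangle .$$
Then $|f(it)|\le1$. Since $V$ intertwines the actions of $\mathcal B$, the last identity in (7) gives $f(1/2+it)=\langle\xi|y_t\xi\rangle$. Hence $|f|\le1$ on $\mathbb S$.

Put $\chi_\theta=\Delta^\theta\xi-V\Delta^\theta_{\mathcal B}\xi_{\mathcal B}$. By (5) and (6), $\langle\chi_\theta|\xi\rangle=-\theta\mathcal L+o(\theta)$ and $\|\chi_\theta\|=o(\sqrt\theta)$. Therefore
$${\rm Re}\langle\xi|\Gamma(\theta)\rangle={\rm Re}\big(f(\theta)+\langle\chi_\theta|\xi\rangle+\langle\chi_\theta|K(\theta)-\xi\rangle\big)\le1-\theta\mathcal L+o(\theta).$$
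So $d(\Gamma)\ge\mathcal L$. ∎

## 6 Positive maps

### 6.1 Recovery bounds

For the transposition, $\mathcal L=0$, but $\alpha^t$ rotates in the wrong direction. This suggests using the symmetrized flows $\Theta_t=\frac12(\varsigma_t+\varsigma_{-t})$ and $\Theta_t^{\mathcal B}$. Set
$$\hat\alpha^t=\Theta^{\mathcal B}_t\circ T^+\circ\varsigma_{-t},\qquad\hat\alpha=\int dt\,\beta_0(t)\hat\alpha^t .$$
These maps are positive and unital, and depend only on $\sigma$ and $T$. As explained in Section 5.1, we take $\sigma$ and $\sigma_{\mathcal B}$ faithful. A map $T_2$ is *2-copositive* if $[b_{ij}]\ge0$ in $M_2(\mathcal B)$ implies $[T_2(b_{ji})]\ge0$.

**Theorem 2.** *Let $T:\mathcal B\to\mathcal A$ be unital and positive, and let $S(\rho|\sigma)<\infty$. Then:*

(a) $\displaystyle\mathcal L+\ln2\ge S(\rho|\rho_{\mathcal B}\circ\hat\alpha^\bullet)\ge S_{\rm meas}(\rho|\rho_{\mathcal B}\circ\hat\alpha)$.

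(b) $\displaystyle\mathcal L\ge-\int dt\,\beta_0(t)\ln F\big(\rho\circ\Theta_t,\ \rho_{\mathcal B}\circ\Theta_t^{\mathcal B}\circ T^+\big)^2$.

(c) *If $T=T_1+T_2$ with $T_1$ 2-positive and $T_2$ 2-copositive, then $\mathcal L\ge S_{\rm meas}(\rho|\rho_{\mathcal B}\circ\alpha_{12})$ for the unital positive map*
$$\alpha_{12}=\int dt\,\beta_0(t)\big(\varsigma_t^{\mathcal B}\circ T_1^++\varsigma^{\mathcal B}_{-t}\circ T_2^+\big)\circ\varsigma_{-t}.$$

**Remark.** The constant $\ln2$ cannot be lowered for $\hat\alpha$. For the transposition on $M_n$ and diagonal $\sigma$, we have $\rho_{\mathcal B}\circ\hat\alpha^t=\frac12(\rho+\rho\circ\varsigma_{-2t})$. Let $\rho$ be the uniform superposition of the basis vectors. As the ratios between the eigenvalues of $\sigma$ grow, $\rho_{\mathcal B}\circ\hat\alpha(s(\rho))$ tends to $\frac12+\frac1{2n}$.

For the proof, let $\nu$ be a regular state on $\mathcal B$ with generator $k$ and cocycle $u$. Put
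$$b(z)=u(z)u(\bar z)^*,\qquad b_t=b(1/2+it)=u_tu_{-t}^* .$$
The following lemma replaces the Schwarz inequality.

**Lemma 6.** *Let $w_t\in\mathcal A$ be measurable, with $0<\delta\le w_t\le C$ and*
$$\begin{pmatrix}w_t&T(b_t)\\T(b_t)^*&w_{-t}\end{pmatrix}\ge0\quad\text{for almost all }t.\tag{14}$$
*Then the family $\tau_t=\sigma_t[w_t]$ satisfies $S(\rho|\tau_\bullet)\le S(\rho|\sigma)-\rho_{\mathcal B}(k)$.*

*Proof.* Let $o$ be the function of Lemma 5, and consider the bounded holomorphic function
$$r(z)=o(z)^{-1}\,T(b(z))\,(o(\bar z)^*)^{-1}.$$
On the imaginary axis, $o$ and $b$ are unitary and $\|T\|=1$, so $\|r\|\le1$ there. On the other boundary line, $\|r\|\le1$ by (14). Hence $\|r\|\le1$ throughout $\mathbb S$.

For small real $\theta>0$, the operator
$$r(\theta)=1+2\theta\big(T(k)-o'(0)\big)+O(\theta^2)$$
is a self-adjoint contraction. It follows that $T(k)\le o'(0)$. Now apply Lemma 4 with $x=o$. ∎

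*Proof of Theorem 2.* We have
$$\begin{pmatrix}m_t&b_t\\b_t^*&m_{-t}\end{pmatrix}=\begin{pmatrix}u_t\\u_{-t}\end{pmatrix}\begin{pmatrix}u_t\\u_{-t}\end{pmatrix}^{*}\ge0.\tag{15}$$
Thus ${\rm Re}(\lambda b_t)\le\frac12(m_t+m_{-t})$ whenever $|\lambda|=1$. By positivity of $T$,
$${\rm Re}(\lambda T(b_t))\le n_t:=\tfrac12T(m_t+m_{-t}).$$
Here $n_t=n_{-t}$ is bounded above and below by positive constants.

Ando's theorem [An, Thm. 1] states that if ${\rm Re}(\lambda x)\le1$ for all $|\lambda|=1$, then there is a self-adjoint $y$ with $\begin{pmatrix}1+y&x\\x^*&1-y\end{pmatrix}\ge0$, and there is a largest such $y$. If $x\in\mathcal A$, the largest one commutes with the unitaries of $\mathcal A'$, and so lies in $\mathcal A$. Applying this to $n_t^{-1/2}T(b_t)n_t^{-1/2}$, we obtain self-adjoint $y_t\in\mathcal A$ with
$$\begin{pmatrix}n_t+y_t&T(b_t)\\T(b_t)^*&n_t-y_t\end{pmatrix}\ge0.\tag{16}$$

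(a) By (16), $n_t\pm y_t\le2n_t$, so $w_t=2n_t$ satisfies (14). By (12), $\sigma_t[n_t]=\nu\circ\hat\alpha^t$. If $\Gamma$ is admissible for twice this family, then $2^{-z}\Gamma(z)$ is admissible for the family itself. Lemma 6 therefore gives
$$S(\rho|\nu\circ\hat\alpha^\bullet)\le S(\rho|\sigma)-\rho_{\mathcal B}(k)+\ln2 .$$
Conclude by Lemmas 1 and 3 and by (11).

(b) Fix $\delta>0$. Partition $(0,\infty)$ into countably many intervals $I_j$ on which $n_t$ and $T(b_t)$ vary by at most $\delta$ in norm, and choose $t_j\in I_j$. For $t\in I_j$ set
$$w_{\pm t}=n_{t_j}\pm y_{t_j}+2\delta .$$
Since $b_{-t}=b_t^*$, this family satisfies (14). Also $\frac12(w_t+w_{-t})\le n_t+3\delta$.

By the arithmetic–geometric mean inequality, concavity of $F$, and (12),
$$\begin{aligned}F(\rho,\sigma_t[w_t])\,F(\rho,\sigma_{-t}[w_{-t}])&=F(\rho\circ\varsigma_t,\sigma_0[w_t])\,F(\rho\circ\varsigma_{-t},\sigma_0[w_{-t}])\\&\le F\big(\rho\circ\Theta_t,\ \nu\circ\Theta_t^{\mathcal B}\circ T^++3\delta\sigma\big)^2 .\end{aligned}$$
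As $\beta_0$ is even, Lemma 6 and (10) give
$$S(\rho|\sigma)-\rho_{\mathcal B}(k)\ge-\int dt\,\beta_0(t)\ln F\big(\rho\circ\Theta_t,\ \nu\circ\Theta_t^{\mathcal B}\circ T^++3\delta\sigma\big)^2 .$$
Let $\delta\downarrow0$, and let $\nu$ run through the sequence of Lemma 1. Fatou's lemma gives (b).

(c) Applying $T_1$ and $T_2$ to (15) shows that $w_t=T_1(m_t)+T_2(m_{-t})+\delta$ satisfies (14). By (12) for $T_1$ and $T_2$,
$$\int dt\,\beta_0(t)\sigma_t[w_t]=\nu\circ\alpha_{12}+\delta\sigma .$$
Lemma 6 and (11) give, for each self-adjoint $h$,
$$S(\rho|\sigma)-\rho_{\mathcal B}(k)\ge\rho(h)-\ln(\nu\circ\alpha_{12}+\delta\sigma)(e^h).$$
Pass to the same limits as in (b), and take the supremum over $h$. The map $\alpha_{12}$ is unital because $\beta_0$ is even and $T_1^+(1)+T_2^+(1)=1$. ∎

The symmetrization in (b) can be undone linearly.

**Corollary 1.** *Let $T$ be unital and positive, and define the unital positive maps*
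$$\alpha_1=\int dt\,\beta_0(t)\,\Theta^{\mathcal B}_{t/2}\circ T^+\circ\Theta_{t/2},\qquad\alpha_2=\int dt\,\beta_0(t)\,\Theta_t^{\mathcal B}\circ T^+ .$$
*Then every state $\rho$ with $S(\rho|\sigma)<\infty$ satisfies*
$$\|\rho\circ T\circ(2\alpha_1-\alpha_2)-\rho\|\le8\sqrt{\mathcal L}.$$

*Proof.* Put $\varphi_t=\rho_{\mathcal B}\circ\Theta_t^{\mathcal B}\circ T^+-\rho\circ\Theta_t$. By Theorem 2(b) and $\|\mu-\nu\|^2\le-4\ln F(\mu,\nu)^2$,
$$\int dt\,\beta_0(t)\|\varphi_t\|^2\le4\mathcal L .$$
Since $\beta_0(2t)\le\beta_0(t)$, we also have $\int dt\,\beta_0(t)\|\varphi_{t/2}\|^2\le8\mathcal L$. The identity $2\Theta_{t/2}^2-\Theta_t={\rm id}$ shows that the functional to be estimated is
$$\int dt\,\beta_0(t)\big(2\varphi_{t/2}\circ\Theta_{t/2}-\varphi_t\big).$$
Its norm is at most $(4\sqrt2+2)\sqrt{\mathcal L}\le8\sqrt{\mathcal L}$. ∎

### 6.2 Positivity alone does not suffice

**Theorem 3.** *There are a unital positive map $T:M_8\to M_8\oplus M_8\oplus M_8$ and a faithful state $\sigma$ such that no unital positive map $\alpha:M_8\oplus M_8\oplus M_8\to M_8$ satisfies*
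$$S(\rho|\sigma)-S(\rho\circ T|\sigma\circ T)\ge-\ln F(\rho,\rho\circ T\circ\alpha)^2\quad\text{for all states }\rho.\tag{17}$$
*Since $S_{\rm meas}\ge-\ln F^2$, the inequality of [Ho] also fails for every such $\alpha$.*

The example uses the positive projection onto a spin factor, whose indecomposability goes back to Størmer [St]. Near-equality cases of (17) force certain matrix elements of $\alpha$, and the forced values contradict positivity.

*Proof.* **I) The map.** Let $\gamma_1,\dots,\gamma_4\in M_4$ be anticommuting self-adjoint unitaries, and let $X,Z\in M_2$ be the Pauli matrices. Every non-empty product of distinct $\gamma_i$ anticommutes with some $\gamma_j$, and so is traceless. Define
$$E(m)=\tfrac14\Big({\rm Tr}(m)1+\sum_i{\rm Tr}(\gamma_im)\gamma_i\Big),\qquad\phi(m)=\tfrac12(m+XmX),\qquad P=E\otimes\phi .$$

For a density matrix $m$, put $x_i={\rm Tr}\,\gamma_im$. Then $|x|^2={\rm Tr}(m\sum_ix_i\gamma_i)\le|x|$, so $|x|\le1$ and $E(m)\ge0$. Since $\phi$ is the pinching in the eigenbasis of $X$, the map $P$ on $M_8=M_4\otimes M_2$ is positive. It is also unital and self-adjoint for the trace. Let
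$$T(b)=P(b)\oplus b\oplus b .$$

For an invertible density matrix $s$ in the range of $E$, put $\omega_s=s\otimes e^Z/{\rm Tr}\,e^Z$. Let $\omega$ be the one with $s=\frac14 1$. Then $P$ fixes $\ln\omega_s-\ln\omega=\ln(4s)\otimes1$. With $q=(4+4\cosh2)^{-1}$ and $0<\epsilon<1$, define
$$\sigma^s=\epsilon\,\omega_s\oplus(1-\epsilon)q\,\omega_s\oplus(1-\epsilon)(1-q)\,\omega_s ,$$
and let $\sigma$ be the one with $s=\frac141$. We show that the theorem holds for all small $\epsilon$. Suppose, to the contrary, that maps $\alpha$ satisfying (17) exist along a sequence $\epsilon\to0$.

**II) The forced matrix elements.** Put
$$B_\epsilon(a,y)=\epsilon^{-1}{\rm Tr}\,y\,\alpha(a\oplus0\oplus0),\qquad\lambda_\epsilon(y)=\epsilon^{-1}\big({\rm Tr}\,y\,\alpha(0\oplus1\oplus0)-(1-\epsilon)q\,{\rm Tr}\,y\big).$$
The state $\sigma^s\circ T$ has density $\tilde\omega_s=\epsilon P(\omega_s)+(1-\epsilon)\omega_s$. This is the tensor product of $s$ with a state independent of $s$. Hence $\mathcal L=0$ for $\rho=\sigma^s$, and (17) forces exact recovery:
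$$B_\epsilon(a,\tilde\omega_s)={\rm Tr}\,a\omega_s,\qquad\lambda_\epsilon(\tilde\omega_s)=0.\tag{18}$$
The forms $B_\epsilon$ are non-negative on pairs of positive matrices, and $\tilde\omega_s\to\omega_s>0$. So they are uniformly bounded.

Now take $s\propto e^{\pm\gamma_j}$. Then $\omega_s=q\Omega$, where $\Omega=\exp(\pm\gamma_j\otimes1+1\otimes Z)$. Let $a$ be a rank-one projection with $\Omega a=a$, let $y$ be a density matrix near $\omega_s$, and set
$$\rho=\epsilon a\oplus(1-\epsilon)y\oplus0 .$$
Then $\rho\circ T$ has density $\tilde y=y+\epsilon(P(a)-y)$.

Let $D_\omega$ denote the derivative of the matrix logarithm at $\omega$, and put $\ell(y)={\rm Tr}\,y\,D_\omega(P(\omega)-\omega)$. The tensor structure gives $\ell(\omega_s)=0$. We have
$$S(\rho|\sigma)=-\ln q+\epsilon\,{\rm Tr}\,a(\ln\omega_s-\ln\omega)+(1-\epsilon)S(y|\omega),$$
$$S(\rho\circ T|\sigma\circ T)=(1-\epsilon)S(y|\omega)+\epsilon\big({\rm Tr}\,aP(\ln y-\ln\omega)-\ell(y)\big)+O(\epsilon^2).$$
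Since $P$ fixes $\ln\omega_s-\ln\omega$, it follows that
$$\mathcal L=-\ln q+\epsilon\big(\ell(y)-{\rm Tr}\,aP(\ln y-\ln\omega_s)\big)+O(\epsilon^2).$$

By (17), the recovered state gives weight at least $e^{-\mathcal L}$ to $s(\rho)=a\oplus1\oplus0$. This reads
$$B_\epsilon(a,\tilde y)+\lambda_\epsilon(\tilde y)\ge q\big(1+{\rm Tr}\,aP(\ln y-\ln\omega_s)-\ell(y)\big)+O(\epsilon),\tag{19}$$
uniformly for $y$ near $\omega_s$. So the linear functionals $\lambda_\epsilon$ are uniformly bounded below on a ball of density matrices of fixed radius around $\tilde\omega_s$. They vanish at its centre, and hence are uniformly bounded.

Pass to a subsequence along which $B_\epsilon\to B$ and $\lambda_\epsilon\to\lambda$. By (18), the limit of (19) is an equality at $y=\omega_s$. The derivatives of its two sides therefore agree there. For traceless $v$ this gives
$$B(a,v)+\lambda(v)+q\ell(v)={\rm Tr}\,aP(D_\Omega v).$$
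Taking linear combinations of differences of the projections $a$, we obtain
$$B(h,v)={\rm Tr}\,v\,D_\Omega(P(h))\quad\text{whenever }\ \Omega h=h\Omega=h,\ \ {\rm Tr}\,h={\rm Tr}\,v=0.\tag{20}$$

**III) The contradiction.** Let $g\in M_4$ anticommute with $\gamma_j$, and put $r_\pm=\frac12(1\pm\gamma_j)$. The matrices $h_\pm=r_\mp g\otimes e_{12}$ satisfy the hypothesis of (20) for $\Omega_\pm=\exp(\pm\gamma_j\otimes1+1\otimes Z)$. Moreover,
$$h_++h_-=g\otimes e_{12},\qquad P(h_\pm)=\tfrac12E(r_\mp g)\otimes(e_{12}+e_{21}).$$
We take $v=m\otimes e_{21}$, which pairs only with the $e_{12}$ component.

For $g=\gamma_1\gamma_2\gamma_3$ and $j=4$, we have $E(r_\mp g)=0$. Hence
$$B(\gamma_1\gamma_2\gamma_3\otimes e_{12},\,m\otimes e_{21})=0.\tag{21}$$

For $g=\gamma_2\gamma_3$ and $j=2$, we have $E(r_\mp g)=\mp\frac12\gamma_3$. The map $D_{\Omega_\pm}$ fixes $r_\mp\gamma_3\otimes e_{12}$. The matrix $r_\pm\gamma_3\otimes e_{12}$ connects the eigenvalues $e^{-2}$ and $e^2$ of $\Omega_\pm$, so it is multiplied by $\kappa=2/\sinh2\ne1$. The two contributions add up to
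$$-\tfrac14(r_-+\kappa r_+)\gamma_3+\tfrac14(r_++\kappa r_-)\gamma_3=\tfrac14(1-\kappa)\gamma_2\gamma_3 .$$
Therefore
$$B(\gamma_2\gamma_3\otimes e_{12},\,m\otimes e_{21})=\tfrac14(1-\kappa)\,{\rm Tr}(m\gamma_2\gamma_3).\tag{22}$$

Finally, let $p_\pm=\frac12(1\pm\gamma_1)$. Letting $s\to p_-/2$ in the limit of (18) gives $B(p_+\otimes1,\,p_-\otimes e^Z)=0$. Since $B$ is non-negative on positive pairs, it vanishes on
$$(p_+M_4p_+\otimes M_2)\times(p_-M_4p_-\otimes M_2).$$
But $\gamma_2\gamma_3$ commutes with $p_\pm$, and (21) and (22) give
$$B(p_+\gamma_2\gamma_3\otimes e_{12},\ p_-\gamma_3\gamma_2\otimes e_{21})=\tfrac18(1-\kappa)\,{\rm Tr}\,p_-=\tfrac14(1-\kappa)\ne0 .$$
This is a contradiction. ∎
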